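\documentclass[10pt,final,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\ensuremath{\mathbf{F}}}
\newcommand{\Tr}{\ensuremath{\mathrm{Tr}}}
\newcommand{\G}{\ensuremath{\mathcal{G}}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Perfect Binary One-Error-Correcting Codes Form Doubly
Exponentially Many Switching Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Switching turns a perfect binary one-error-correcting code into
  another one by complementing a coordinate in some of the codewords.
  The codes of length 15 fall into nine switching classes, but for
  greater lengths it has been open whether every code can be reached
  from the Hamming code. It is shown that if $n$ is a sufficiently
  large power of two, then the codes of length $n-1$ form at least
  $2^{2^{3n/8}/n^2}$ switching classes, and so do their extensions.
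  Moreover, at least $2^{2^{n/8}/n^2}$ inequivalent extended codes are
  frozen: their components have the maximum size for every pair of
  coordinates, so that no switching leads to an inequivalent code.
\end{abstract}

\section{Introduction}

We identify a binary word with its support. The sum
$\mathbf{x}\oplus\mathbf{y}$ of two words is then their symmetric
difference, and a word is \emph{even} or \emph{odd} according to its
size. A word \emph{covers} the words at Hamming distance 1 from it. A
code is \emph{1-perfect} if every word is within distance 1 of exactly
one codeword. Appending a parity coordinate gives an \emph{extended
1-perfect code}, that is, a set of even words that covers every odd
word exactly once. Its length $n$ is a power of two. Two codes are
\emph{equivalent} if a permutation of the coordinates followed by a
translation takes one to the other, so an equivalence class has at
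most $2^nn!$ members.

Let $C$ be an extended 1-perfect code and $q$ a pair of coordinates.
The \emph{switching graph} $\Gamma_q(C)$ is the spanning subgraph of
the minimum distance graph in which two codewords are adjacent if they
are at distance 4 and differ in both coordinates of $q$. Its connected
components are the \emph{$q$-components}. If $K$ is a union of
$q$-components, then adding $q$ to the words of $K$ produces another
extended 1-perfect code. This reversible operation is called
\emph{switching}. The codes that can be reached from $C$ by switchings
and equivalences form its \emph{switching class}. Switching a
1-perfect code in coordinate $i$ amounts to switching its extension in
the pair formed by $i$ and the parity coordinate. Hence there are at
least as many switching classes of length $n-1$ as of length $n$.

The parity of $|\mathbf{x}\cap q|$ is constant on each $q$-component.
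It divides any set of words into two \emph{halves}. Let $T_q$ be the
group of order 4 generated by the transposition of the coordinates in
$q$ and the translation by $q$. Adding $q$ to one or both halves of a
set is the same as applying an element of $T_q$. We call $C$
\emph{frozen} if both of its halves are connected in $\Gamma_q(C)$ for
every $q$. The switching class of a frozen code is just its
equivalence class.

The minimum distance graph determines a code up to equivalence
\cite{MOPS09}, and its subgraphs $\Gamma_q$ govern the passage from
one code to another. Since the work of Vasil'ev \cite{V62}, switching
has been a principal source of nonlinear perfect codes; see, for
example, \cite{AS97}. It is therefore a basic question whether all
perfect codes can be obtained from the Hamming code in this way.
Phelps and LeVan \cite{PL99} found a counterexample of length 15, and
{\"O}sterg{\aa}rd, Pottonen, and Phelps \cite{OPP10} showed by
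computer that this length has nine switching classes. In the other
direction, Krotov and Potapov \cite{KP10} proved for all lengths that
the class of the Hamming code contains every code whose rank exceeds
the minimum by at most two. Components of maximum size for a given
coordinate were studied by Solov'eva \cite{S01}, and such components
in extended codes of length 16 by Mogilnykh and Solov'eva \cite{MS16}.
We know of no earlier proof that a second switching class exists for
any length beyond 15.

We answer the question for all large lengths. Section~\ref{sec:cells}
describes a way of assembling codes from independent pieces, and
Section~\ref{sec:partition} provides the partition on which it rests.
In Section~\ref{sec:connect} we show that most pieces can be chosen so
as to hold all switching graphs together, whatever the remaining
pieces are. This gives $2^{2^{n/8}/n^2}$ inequivalent frozen codes in
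Section~\ref{sec:frozen} and $2^{2^{3n/8}/n^2}$ switching classes in
Section~\ref{sec:classes}. For comparison, the lower bounds of
\cite{V62,KA08} on the number of all perfect codes have $n/2$ in place
of $3n/8$. Section~\ref{sec:concl} lists some open problems.

\section{Cells and Fillings}\label{sec:cells}

Our codes are variants of the concatenated codes of Solov'eva
\cite{S81} and Phelps \cite{P83}. The idea of refilling pieces of a
code independently is also well established \cite{P84,AS97,KA08}. The
point here is to use pieces that come from sets of syndromes which are
\emph{not} affine subspaces.

Let $V=\F_2^m$, $k=2^m$, and $n=2k$. Throughout, $m$ is sufficiently
large and the constants in $O(\cdot)$ are absolute. The coordinates
are two copies of $V$, the left and the right \emph{side}, so a word
is a pair $(X,Y)$ of subsets of $V$. Put $\sigma(X)=\sum_{x\in X}x$.

Fix a partition of $V$ into \emph{parts}. For a part $A$, let $W_A$ be
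the subspace spanned by $A+A$, so that $A+W_A$ is the affine span of
$A$. The cosets of $W_A$, on either side, are the \emph{blocks} of
$A$. A word $(X,Y)$ \emph{belongs} to $A$ if $X$ and $Y$ are both even
and $\sigma(X),\sigma(Y)\in A$. Its \emph{position} is then
$(\sigma(X),\sigma(Y))$. Two words that belong to $A$ are in the same
\emph{cell} if their sum meets every block of $A$ evenly.

Consider an odd word $(X,Y)$, say with $X$ odd and $Y$ even, and let
$A$ be the part containing $\sigma(Y)$. Among the words that belong to
some part, it is covered precisely by
\[
  (X\oplus\{x\},Y),\qquad x\in\sigma(X)+A .
\]
These points $x$ lie in one block, so the words lie in one cell. We
call such a set of words, for an odd word of either kind, a
\emph{line} of that cell. A \emph{filling} of a cell is a subset that
meets each of its lines exactly once. The following is now immediate.

\begin{Lem}\label{lem:fill}
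  A union of fillings, one for each cell, is an extended 1-perfect
  code.
\end{Lem}

Suppose that $A$ consists of four affinely independent points, so that
$|W_A|=8$. Choose an $\F_2$-linear map $\kappa_A:V\to\F_4$ that is
injective on $A$, and a nonzero linear functional $\lambda_A$ that
vanishes on $W_A$. With $\omega\in\F_4\setminus\F_2$, let
$f_A(x)=\omega\kappa_A(x)$ if $\lambda_A(x)=1$ and
$f_A(x)=\kappa_A(x)$ otherwise. This function has degree at most 2.
The sum
\[
  F_A(X,Y)=\sum_{x\in X}f_A(x)+\sum_{y\in Y}f_A(y)
\]
takes four different values on each line, because $\lambda_A$ is
constant on blocks. Hence for each $\eta\in\F_4$ the words of a cell
with $F_A=\eta$ form a filling. We call it the \emph{standard filling}
with \emph{label} $\eta$.

\section{Choosing the Partition}\label{sec:partition}

One part $A_0$ will be prescribed. It and its cells are called
\emph{special}, and all others \emph{ordinary}. For a nonzero
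$v\in V$, an ordinary part $A$ is \emph{$v$-bound} if $v\in W_A$ and
\emph{$v$-free} otherwise.

\begin{Lem}\label{lem:partition}
  Let $A_0\subset V$ have size 4 or 8. Then $V\setminus A_0$ can be
  partitioned into ordinary parts of size 4 such that
  \begin{enumerate}
  \item[(P1)] every ordinary part is affinely independent, and its
    affine span is disjoint from $A_0$;
  \item[(P2)] there are no two ordinary parts each of which meets the
    affine span of the other;
  \item[(P3)] for each $v\ne0$, at most $m$ parts are $v$-bound, and
    the $v$-free parts form a connected graph when $A$ and $A'$ are
    joined if $v\in A+A'$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Let $\ell=k-|A_0|$. Distribute the points of $V\setminus A_0$ by a
  uniformly random bijection over $\ell/4$ boxes with four slots each.
  We show that (P1) and (P2) hold with probability bounded away from
  zero, and that (P3) fails with probability $o(1)$.

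  We use the local lemma in the following form \cite{LS07}. Consider
  events each of which prescribes the contents of some slots. Suppose
  that numbers $y_E\in[0,1)$ satisfy
  $\Pr(E)\le y_E\prod(1-y_{E'})$, the product being over the other
  events that share a slot or a point with $E$. Then no event occurs
  with probability at least $\prod_E(1-y_E)$.

  A violation of (P1) is a box whose four points have sum zero, or
  three of whose points have their sum in $A_0$. There are $O(k^3)$
  such quadruples, and $O(k^2)$ of them contain a given point. In a
  violation of (P2), a point of each of two boxes is the sum of three
  points of the other. These two equations remain independent when one
  point is fixed. So there are $O(k^6)$ such octuples, and $O(k^5)$ of
  them contain a given point. The probabilities of all these events
  add up to $O(1)$. Those of the events involving a given slot or
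  point add up to $O(1/k)$. The choice $y_E=2\Pr(E)$ proves the first
  claim.

  For (P3) it suffices to obtain failure probability $o(1/k)$ for a
  fixed $v$. Given the contents of at most $m$ other boxes, a box is
  $v$-bound with probability $O(1/k)$. So $m$ boxes are $v$-bound with
  probability at most $2^{O(m)}/m!=o(1/k)$.

  Suppose that fewer are $v$-bound and that the graph is disconnected.
  Let $S$ be the union of the parts in a smallest component, and put
  \[
    j=|S|,\qquad D=(S+v)\setminus S,\qquad d=|D| .
  \]
  Then $j\le\ell/2$. Every point of $D$ lies in $A_0$ or in a
  $v$-bound part, so $d\le4m+8$. If $j=4$, then $d=4$. The set $S$ is
  determined by $D$ and the $(j-d)/2$ cosets of $\{0,v\}$ contained in
  $S$. A given $j$-set is a union of ordinary parts with probability
  at most
  \begin{equation}\label{eq:union}
    \binom{\ell/4}{j/4}\Big/\binom{\ell}{j}\le\binom{\ell}{j}^{-3/4}.
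  \end{equation}

  For each $j\ge m^2$ there are at most
  $k^{O(m)}\binom{k/2}{j/2}\le k^{O(m)}\binom{\ell}{j}^{1/2}$
  candidates for $S$. Together they contribute at most
  $k^{O(m)}\binom{\ell}{m^2}^{-1/4}=o(1/k)$.

  Let $j<m^2$, so that (\ref{eq:union}) is at most $k^{-0.74j}$, and
  put $e=|D\setminus A_0|$. For given $j,d,e$ there are
  $O(k^{(j-d)/2+e})$ candidates for $S$. Condition on $S$ being a
  union of parts, and expose the parts that meet $D\setminus A_0$ one
  at a time. No two points of $D$ differ by $v$. Therefore $i$ given
  points of $D$ lie in a common $v$-bound part with probability
  $O(k^{-i})$ for $i\le3$, and $O(k^{-3})$ for $i=4$. Summing over the
  at most $e^e$ ways of grouping the points, we find that
  $D\setminus A_0$ lies in $v$-bound parts with probability at most
  $O(m)^ek^{-3e/4}\le k^{-0.7e}$. As $e\le d$, the contribution of the
  triple $j,d,e$ is $O(k^{-0.24j-0.2d})$. This is $O(k^{-1.76})$ both
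  for $j\ge8$ and for $j=d=4$. There are only $m^{O(1)}$ triples.
\end{proof}

From now on the partition is as in Lemma~\ref{lem:partition}. The
$v$-free parts cover more than half of $V$, so (P3) implies that
\begin{equation}\label{eq:span}
  v\text{ and the spaces }W_A\text{ of the $v$-free parts span }V.
\end{equation}
Taking $v$ in one of the spaces $W_A$, we see that the spaces $W_A$ of
the ordinary parts also span $V$.

\section{Connecting the Codewords}\label{sec:connect}

We first connect a larger graph, which does not depend on the
fillings, and then move its paths into the code.

Let $q=\{a,b\}$ be a pair of coordinates. If $a$ is on the left side
and $b$ on the right, we call $q$ \emph{mixed}, and all ordinary parts
are \emph{admissible}. Otherwise $q$ is \emph{one-sided}; we then put
$v=a+b$, and the admissible parts are the $v$-free ones. The two sides
play symmetric roles, so a one-sided pair is always taken to be on the
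left.

The vertices of the graph $\G_q$ are the words that belong to
admissible parts. Two of them are adjacent if they lie in different
cells, are at distance 4, and differ in both coordinates of $q$. Let
$(X,Y)$ be a vertex at position $(s,s')\in A\times A$. If $q$ is
one-sided, this vertex is adjacent to the words
\begin{align}
  &(X\oplus q\oplus\{x,x+v+w\},\ Y),\tag{I}\\
  &(X\oplus q,\ Y\oplus\{y,y+u\}).\tag{II}
\end{align}
In (I), $s+w\in A$, and $x$ is any point outside the two blocks of $A$
that meet $q$. In (II), $s+v$ and $s'+u$ lie in a common admissible
part, and $y$ is arbitrary. If $q$ is mixed, the vertex is adjacent to
\begin{equation}
  (X\oplus\{a,a+s+t\},\ Y\oplus\{b,b+s'+t'\})\tag{III}
\end{equation}
for every position $(t,t')$ of another ordinary part.

For $\phi:V\to\F_2$, write $\partial_w\phi(x)=\phi(x)+\phi(x+w)$.

\begin{Lem}\label{lem:affine}
  Suppose that $V$ is spanned by vectors $w$ for which
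  $\partial_w\phi$ is constant outside a set of at most 16 points.
  Then $\phi$ differs from an affine function in at most $8m$ points.
\end{Lem}

\begin{proof}
  Choose a basis of such vectors, and add a linear function to $\phi$
  to make the constants zero. View $V$ as the $m$-cube with this
  basis. At most $8m$ edges join the two level sets of $\phi$. By the
  edge-isoperimetric inequality, the smaller level set has at most
  $8m$ points.
\end{proof}

\begin{Lem}\label{lem:ambient}
  Both halves of $\G_q$ are connected.
\end{Lem}

\begin{proof}
  Let $H$ be the extended Hamming code, consisting of the even
  $X\subseteq V$ with $\sigma(X)=0$. Translations by $H\times H$ are
  automorphisms of $\G_q$, and their orbits are the sets of vertices
  with a given position. From any vertex one can walk to any position
  of an admissible part, by (III) or by (I), (II), and (P3). So
  $H\times H$ permutes the components transitively. They have a common
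  stabilizer $G$, and their number is the index of $G$.

  Both halves are nonempty, so it suffices to show that this index is
  at most 2. Let $\phi,\psi:V\to\F_2$ satisfy
  \[
    \sum_{x\in X}\phi(x)+\sum_{y\in Y}\psi(y)=0
    \quad\text{for all }(X,Y)\in G .
  \]
  The dual of $H$ consists of the affine functions. We must therefore
  show that, after adding affine functions, $(\phi,\psi)$ is zero or
  the indicator of $q$.

  \begin{enumerate}
  \item \emph{$q$ is one-sided.}

    The ends of two edges (II) from the same vertex and with the same
    $u$ differ by an element of $G$. Hence $\partial_u\psi$ is
    constant for all $u\in A+A'$, where $A$ and $A'$ are joined in
    (P3). These vectors generate all differences of points in $v$-free
    parts, and so they span $V$. Thus $\psi$ is affine, and we may
    take $\psi=0$.

    In the same way, (I) shows that for admissible $A$ and $w\in A+A$
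    the function $\partial_{v+w}\phi$ is constant outside the two
    blocks of $A$ that meet $q$. By (\ref{eq:span}) and
    Lemma~\ref{lem:affine}, we may assume that the support $E$ of
    $\phi$ has at most $8m$ points. All the constants are then zero.

    Suppose that $x\in E\setminus q$. By (P3), there is an admissible
    $A$ such that $W_A$ contains no nonzero vector from
    $\{x+a,x+b\}\cup(x+v+E)$. For a nonzero $w\in A+A$ we get
    $\partial_{v+w}\phi(x)=1$, although $x$ is outside the two blocks.
    This contradiction gives $E\subseteq q$. Finally, an edge (I) with
    $w=0$ yields an element of $G$ that contains $q$, so
    $\phi(a)=\phi(b)$.

  \item \emph{$q$ is mixed.}

    Let $s$ and $s+w$ be distinct points of an ordinary part $A$, and
    let $t\notin A\cup A_0$. A walk through the positions $(s,s)$,
    $(t,t)$, $(s+w,s)$ adds the word $(\{x,x+w\},\emptyset)$, where
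    $x=a+s+t$. Comparing different choices of $t$, we see that
    $\partial_w\phi$ is constant outside $a+s+(A\cup A_0)$. Again we
    may assume that the support $E$ of $\phi$ has at most $8m$ points
    and that the constants are zero.

    Suppose that $x\in E\setminus\{a\}$. Choose an ordinary $A$
    disjoint from $x+a+A_0$ such that $W_A$ contains no nonzero vector
    from $\{x+a\}\cup(x+E)$. Then $x\notin a+s+(A\cup A_0)$ and
    $\partial_w\phi(x)=1$, a contradiction. So $\phi$ vanishes outside
    $a$. By symmetry, we may take $\psi$ to vanish outside $b$. A walk
    around a triangle of positions yields an element of $G$ that
    contains $q$, so $\phi(a)=\psi(b)$.\qedhere
  \end{enumerate}
\end{proof}

Every ordinary cell now receives a standard filling. We denote the
union of these fillings by $C^\circ$.

\begin{Lem}\label{lem:labels}
  The labels of the ordinary cells can be chosen so that the following
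  holds for every $q$. If a path $p_0p_1p_2p_3$ in $\G_q$ passes
  through four different cells, then $\G_q$ contains a walk from $p_0$
  to $p_3$ whose inner vertices all lie in $C^\circ$.
\end{Lem}

\begin{proof}
  Let $R\subset H$ be the code orthogonal to all Boolean polynomials
  on $V$ of degree at most 6. Its index in the set of all subsets of
  $V$ is $2^{O(m^6)}$. Call two cells of the same ordinary part
  \emph{congruent} if one is a translate of the other by a word of
  $R\times R$. Give the congruence classes independent uniformly
  random labels. Since $f_A$ has degree at most 2, the set $C^\circ$
  is invariant under $R\times R$. It is therefore enough to consider
  $2^{O(m^6)}$ choices of $q$ and the path.

  Suppose that two different cells of $A$ contain words that differ in
  fewer than 128 coordinates on each side. Then these cells are not
  congruent. Otherwise, on one side, the blocks met oddly by the sum
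  of the two words would form a nonempty subset of $V/W_A$ that has
  size less than 128 and is orthogonal to all polynomials of degree at
  most 6. But the Reed--Muller code of such subsets has minimum
  distance 128 \cite[Ch.~13]{MS77}.

  Fix $q$ and the path. Below we define a random \emph{detour} from
  $p_0$ to $p_3$ with at most 18 inner vertices, each differing from
  $p_0$ in at most 36 coordinates on each side. We check that, with
  probability $1-O(1/k)$, two independent detours are walks in $\G_q$
  whose inner vertices all lie in different cells. It follows that
  there exist $M=\lfloor k^{1/3}\rfloor$ detours whose inner vertices
  lie in pairwise noncongruent cells. Under the random labeling, these
  vertices are in $C^\circ$ independently, each with probability
  $1/4$. Thus all $M$ detours fail with probability at most
  $(1-4^{-18})^M$, and a union bound proves the lemma.

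  To see that two words of the same part are in different cells, it
  suffices to find a point of their sum that is alone in its block.

  \begin{enumerate}
  \item \emph{$q$ is one-sided.}

    Let $x\in V$ be uniformly random, and let
    $\delta=(q\oplus\{x,x+v\},\emptyset)\in H\times H$. The detour is
    \[
      p_0,\ p_0\oplus\delta,\ p_1\oplus\delta,\ p_2\oplus\delta,\
      p_3\oplus\delta,\ p_3 .
    \]
    With probability $1-O(1/k)$, its first and last steps are edges
    (I). The inner vertices are in different cells because the $p_i$
    are. Take inner vertices of two independent detours that belong to
    the same part $A$. Since $v\notin W_A$, the point $x$ of the first
    detour is, with probability $1-O(1/k)$, a point of their sum that
    is alone in its block.

  \item \emph{$q$ is mixed.}

    Let $\pi_i$ be the position of $p_i$. Choose $t_1,\dots,t_6$
    independently and uniformly from $V\setminus A_0$, and put
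    $z_i=(t_i,t_i)$, with indices modulo 6. With probability
    $1-O(1/k)$, the points $t_i$ of both detours lie in twelve
    different parts that are not used by the path. The detour starts
    at $p_0$ and follows edges (III) through the positions
    \begin{align*}
      \pi_0,\ &z_1,z_2,z_3,z_4,z_5,z_6,z_1,\ \pi_0,\pi_1,\pi_2,\pi_3,\\
              &z_4,z_5,z_6,z_1,z_2,z_3,z_4,\ \pi_3 .
    \end{align*}
    The word added in a step depends only on the unordered pair of
    positions. Every pair involving some $z_i$ is used twice, so the
    detour ends at $p_3$. Its four middle vertices are translates of
    the $p_i$ by one word of $H\times H$, and thus lie in different
    cells.

    Consider two visits of the detour to the same $z_i$. The edges of
    the hexagon $z_1\cdots z_6$ that are used an odd number of times
    between these visits form the whole hexagon or one of the two arcs
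    from $z_1$ to $z_4$. So one of them, say $z_jz_{j+1}$, does not
    contain $z_i$. It contributes the point $a+t_j+t_{j+1}$ to the sum
    of the two words. Each of the $O(1)$ other points contributed to
    the left side of this sum differs from it by an expression that
    involves $t_j$ or $t_{j+1}$. These variables are independent of
    $t_i$, which determines the blocks. Hence the point is alone in
    its block with probability $1-O(1/k)$.

    The only remaining pairs that can belong to the same part consist
    of middle vertices of different detours. For them the same
    argument applies to the point $a+t_1+t_2$ of the first
    detour.\qedhere
  \end{enumerate}
\end{proof}

Fix labels as in Lemma~\ref{lem:labels}. The resulting set $C^\circ$
has the property that we were looking for.

\begin{Thm}\label{thm:connect}
  Let $C$ be the union of $C^\circ$ and arbitrary fillings of the
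  special cells, and let $q$ be a pair of coordinates. Each half of
  $C^\circ$ lies in a single $q$-component of $C$. A codeword of a
  special cell lies in one of these two components, except possibly
  when $q$ is contained in a block of $A_0$ and the filling of that
  cell is not standard.
\end{Thm}

\begin{proof}
  We first show that every vertex $(X,Y)$ of $\G_q$ is adjacent to
  codewords in at least four different cells. Let its position be
  $(s,s')\in A\times A$. If $q$ is one-sided and $x$ is outside the
  blocks of $A$ that meet $q$, then the codeword covering
  $(X\oplus q\oplus\{x\},Y)$ has the form (I). As $x$ varies, we get
  $k/16-1$ different cells. If $q$ is mixed and $t$ is in another
  ordinary part, then the codeword covering
  $(X\oplus\{a,a+s+t\},Y\oplus\{b\})$ has the form (III) and belongs
  to that part.

  Take two codewords in the same half of $\G_q$. By
  Lemma~\ref{lem:ambient}, they are joined by a path
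  $u_0u_1\cdots u_r$ in $\G_q$. Successively choose codewords
  $\hat u_i$ adjacent to $u_i$ and outside the cells of $u_{i-1}$,
  $u_{i+1}$, and $\hat u_{i-1}$. Lemma~\ref{lem:labels} applies to
  each path $\hat u_iu_iu_{i+1}\hat u_{i+1}$. Since an edge of $\G_q$
  between codewords is an edge of $\Gamma_q(C)$, the words $u_0$ and
  $u_r$ are in the same $q$-component.

  It remains to connect a codeword $(X,Y)$ of an inadmissible part $A$
  to a codeword of an admissible part. If $q$ is mixed, then $A=A_0$,
  and the argument of the first paragraph gives an adjacent codeword
  in an ordinary part. Let $q$ be one-sided, and put $s=\sigma(X)$.

  \begin{enumerate}
  \item \emph{$s+v\notin A$.}

    Let $A'$ be the part containing $s+v$. If $A$ is $v$-bound, then
    $A'$ meets the affine span of $A$, so $A'\ne A_0$ by (P1). Thus
    $A'$ is ordinary in any case. If it were $v$-bound, its affine
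    span would contain $s$, contrary to (P1) when $A=A_0$ and to (P2)
    otherwise. So $A'$ is admissible. For any $y$, the codeword
    covering $(X\oplus q,Y\oplus\{y\})$ belongs to $A'$ and is
    adjacent to $(X,Y)$ in $\Gamma_q(C)$.

  \item \emph{$s+v\in A$.}

    Now $q$ is contained in a block of $A$, so we may assume that the
    cell of $(X,Y)$ has a standard filling. Choose $x$ with
    $\lambda_A(x)\ne\lambda_A(a)$. The codeword covering
    $(X\oplus q\oplus\{x\},Y)$ is
    $(X\oplus q\oplus\{x\}\oplus\{x'\},Y)$ for some $x'$ in the block
    of $x$. It is in the same cell as $(X,Y)$, so $F_A$ has the same
    value on both words. This gives
    \[
      \kappa_A(x+x')=\omega^{\pm1}\kappa_A(v).
    \]
    As $\kappa_A(v)\ne0$, we have $x+x'\notin\{0,v\}$. The new
    codeword is therefore adjacent to $(X,Y)$, and the first entry
    $s_1$ of its position is neither $s$ nor $s+v$. Since $A$ is
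    affinely independent, $s_1+v\notin A$, and the first case applies
    to the new codeword.\qedhere
  \end{enumerate}
\end{proof}

\section{Frozen Codes}\label{sec:frozen}

Let $e_1,e_2,e_3\in V$ be linearly independent, and let $W_0$ be their
span. We shall use special parts with $0\in A_0$ and $W_{A_0}=W_0$. A
special cell is then specified by the blocks that its words meet
oddly. On each side these form an arbitrary even subset of $V/W_0$
with sum zero. The number of special cells is therefore
\begin{equation}\label{eq:N}
  N=\bigl(2^{k/8-(m-3)-1}\bigr)^2=64\cdot2^{n/8}/n^2 .
\end{equation}

\begin{Thm}\label{thm:frozen}
  If $n$ is a sufficiently large power of two, then there are at least
  $2^{2^{n/8}/n^2}$ inequivalent frozen extended 1-perfect codes of
  length $n$.
\end{Thm}

\begin{proof}
  Take $A_0=\{0,e_1,e_2,e_3\}$, and give each special cell any one of
  its four standard fillings. By Lemma~\ref{lem:fill} and
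  Theorem~\ref{thm:connect}, all $4^N$ resulting codes are frozen.
  They fall into at least $4^N/(2^nn!)$ equivalence classes.
\end{proof}

The extended Hamming code is not frozen. Puncturing a frozen code thus
gives the following.

\begin{Cor}
  For every sufficiently large admissible length there is a 1-perfect
  code that has only two components for each coordinate and cannot be
  obtained from the Hamming code by switching.
\end{Cor}

\section{Counting Switching Classes}\label{sec:classes}

More classes are obtained if the special cells admit a few switchings,
all of which act as isometries. We fill them with the help of the
partition of length 8 from Krotov's family \cite{K14}, which also
occurs in the classification \cite{P00}.

For $X\subseteq\F_8$, put $s_1=\sum_{x\in X}x$ and
$s_3=\sum_{x\in X}x^3$. Each pair $(s_1,s_3)$ comes from exactly two
odd and two even sets, since the functions $1$, $\Tr(cx)$, and
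$\Tr(cx^3)$ span a space of dimension 7. For odd $X$,
\begin{equation}\label{eq:gold}
  \sum_{x\in X}(x+\alpha)^3=s_3+s_1^3+(\alpha+s_1)^3 .
\end{equation}
Cubing permutes $\F_8$, so (\ref{eq:gold}) vanishes for exactly one
$\alpha$, the \emph{color} of $X$. The set $H_\alpha$ of the 16 words
of color $\alpha$ is a coset of an extended Hamming code.

\begin{Lem}\label{lem:gold}
  \begin{enumerate}
  \item[(a)] For $\alpha\ne\beta$, the graph on $H_\alpha\cup H_\beta$
    that joins words at distance 2 is connected.
  \item[(b)] Let $q\subset\F_8$ be a pair. Each half of each
    $H_\alpha$ is connected in $\Gamma_q(H_\alpha)$. Each half of the
    set of all odd words is connected by these edges together with the
    edges $\{X,X\oplus q\}$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (a) The graph is bipartite and 4-regular. So 12 paths of length two
  lead from $X\in H_\alpha$ to other words $X'\in H_\alpha$. Each $X'$
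  is reached at most twice. If it is reached twice, the two middle
  vertices also differ by $X\oplus X'$, which is thus a word of weight
  4 in both underlying linear codes. The common words of these codes
  are the even sets with
  \[
    s_3=\alpha s_1^2+\alpha^2s_1=\beta s_1^2+\beta^2s_1 .
  \]
  This forces $s_1\in\{0,\alpha+\beta\}$. So there are four common
  words, two of which are $\emptyset$ and $\F_8$. Hence every
  component contains at least 11 of the 16 words of $H_\alpha$, and
  there is only one component.

  (b) A half of $H_\alpha$ has eight words. The linear code has three
  words of weight 4 containing $q$, and they are independent. This
  proves the first claim.

  The maps $x\mapsto cx+d$ with $c\ne0$ and the map $x\mapsto x^2$ act
  on the colors as they do on the coordinates. We may therefore take
  $q=\{0,1\}$, whose indicator is $1+\Tr(x+x^3)$. The words
  $X\in H_0$ have $s_3=0$ and arbitrary $s_1$, and
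  $|X\cap q|\equiv1+\Tr(s_1)$. By (\ref{eq:gold}), the color $\beta$
  of $X\oplus q$ satisfies
  \[
    1+(s_1+1)^3+(\beta+s_1+1)^3=0 .
  \]
  Thus $\beta\ne0$, and $\beta=1$ exactly when $s_1\in\{0,1\}$. Both
  trace values occur inside $\{0,1\}$ and outside it. So in either
  half the color 0 is joined to the color 1 and to some third color.
  The maps $x\mapsto x+1$ and $x\mapsto x^2$ preserve $q$ and generate
  a group that is transitive on the other six elements. Hence each of
  these six colors is joined to 0 or 1.
\end{proof}

Now take $A_0=W_0$. A special cell consists of all words with
prescribed parities on the $r=n/8$ blocks of $A_0$. Identify each
block with $\F_8$. Color the odd words on a block as above, and color
an even word $X$ like $X\oplus\{0\}$. Every word of the cell then has
a \emph{color vector} in $\F_8^r$. Along a line, one entry of this
vector runs through all eight colors and the others are fixed.

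Let $L\subset\F_8^r$ be a Latin hypercube, that is, a set meeting each
axis-parallel line exactly once. The words of the cell with color
vector in $L$ form a filling $\Phi(L)$, as in the construction of
Phelps \cite{P84}. Different hypercubes give different fillings. It is
well known that there are at least $2^{4^{r-1}}$ hypercubes: identify
the alphabet with $\mathbf{Z}_4\times\mathbf{Z}_2$, require the first
components to have sum zero, and let the sum of the second components
be an arbitrary function of the first components.

\begin{Lem}\label{lem:cell}
  If $q$ is contained in a block of $A_0$, then both halves of
  $\Phi(L)$ are connected in $\Gamma_q(\Phi(L))$.
\end{Lem}

\begin{proof}
  Write a word as $(X_1,\dots,X_r)$, with $q$ in the first block. Two
  kinds of moves follow edges of $\Gamma_q(\Phi(L))$. We may move
  $X_1$ along an edge of the switching graph of its color class. We
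  may also replace $X_1$ by $X_1\oplus q$, which has another color,
  and replace some $X_j$, $j>1$, by any word at distance 2 from it
  that has the color now required by $L$.

  Repeat the second move with a fixed $j$. Then $X_1$ alternates
  between two values, while $X_j$ walks freely in a graph from
  Lemma~\ref{lem:gold}(a). So $X_j$ can be replaced by any word of its
  own color, with no other change. Together with the first move, this
  connects all words of a half that have the same color vector.

  By Lemma~\ref{lem:gold}(b), the first color can be changed
  arbitrarily while only the $j$th color changes with it. As $L$ is a
  Latin hypercube, the $j$th color can thereby be given any value.
  Doing this for $j=2,\dots,r$ leads to any vector of $L$.
\end{proof}

\begin{Thm}\label{thm:classes}
  If $n$ is a sufficiently large power of two, then the extended
  1-perfect codes of length $n$ form at least $2^{2^{3n/8}/n^2}$
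  switching classes.
\end{Thm}

\begin{proof}
  By a \emph{block isometry} we mean a map that acts on each block of
  $A_0$ by a permutation of the coordinates and an even translation.
  There are $2^{O(n)}$ such maps. They preserve each special cell and
  take fillings to fillings, and Lemma~\ref{lem:cell} remains true for
  the image of $\Phi(L)$ under any of them.

  Choose a Latin hypercube $L_i$ for each of the $N$ special cells.
  Let $\mathcal{C}$ be the family of the codes
  \begin{equation}\label{eq:family}
    C^\circ\cup g_1\Phi(L_1)\cup\dots\cup g_N\Phi(L_N),
  \end{equation}
  where $\Phi(L_i)$ is taken in the $i$th cell and $g_1,\dots,g_N$ are
  arbitrary block isometries. We claim that switching a code of
  $\mathcal{C}$ in any pair $q$ gives a code equivalent to a member of
  $\mathcal{C}$.

  If $q$ is not contained in a block of $A_0$, then both halves of the
  code are connected by Theorem~\ref{thm:connect}, and the claim is
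  clear. Otherwise Theorem~\ref{thm:connect} and Lemma~\ref{lem:cell}
  show that each $q$-component is a union of halves of the $N+1$ sets
  in (\ref{eq:family}). A switching therefore applies some element of
  $T_q$ to each of these sets. The elements of $T_q$ are block
  isometries. Undoing, on the whole code, the one that was applied to
  $C^\circ$ returns us to $\mathcal{C}$.

  Equivalences take switchings to switchings. So the switching class
  of a code (\ref{eq:family}) consists of codes equivalent to members
  of $\mathcal{C}$, and it has at most $2^nn!\,2^{O(nN)}=2^{O(nN)}$
  elements. On the other hand, the choices of $L_1,\dots,L_N$ give at
  least $2^{4^{r-1}N}$ different codes. By (\ref{eq:N}), the binary
  logarithm of the number of classes is at least
  \[
    N\bigl(4^{r-1}-O(n)\bigr)=(16-o(1))\,2^{3n/8}/n^2 .\qedhere
  \]
\end{proof}

\begin{Cor}
  If $n$ is a sufficiently large power of two, then the 1-perfect
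  codes of length $n-1$ form at least $2^{2^{3n/8}/n^2}$ switching
  classes.
\end{Cor}

\section{Conclusions}\label{sec:concl}

For large lengths, switching cannot generate all perfect codes unless
it starts from doubly exponentially many of them. In particular, the
small switching classes found for length 15 are not an accident of
that length.

The proofs require very large $n$, and they do not settle short
lengths such as 31. It is also open whether the exponents $1/8$ and
$3/8$ can be raised to $1/2$. Finally, every codeword constructed here
is even on both sides, so our codes do not have full rank. It would be
interesting to know whether some switching class consists of full-rank
codes only; no such class exists for length 15 \cite{OPP10,R13}.

\end{document}
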